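\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TGr}{T^*\!\Gr_k(\C^n)}
\newcommand{\es}{E_y(\mathfrak{gl}_2)}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ox}{\otimes}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\tL}{\tilde L}
\newcommand{\Det}{\widetilde{\operatorname{Det}}}

\title[Gelfand-Zetlin algebra via an exchange relation]
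{Dynamical Gelfand-Zetlin algebra and cohomology of Grassmannians via an exchange relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi and Varchenko proved that the dynamical stable envelope map identifies the Gelfand-Zetlin algebra of the rational dynamical quantum group $\es$ with the algebra generated by the equivariant cohomology of $\TGr$ and the shift $\la\mapsto\la+y$. We give a short self-contained proof. The weight functions are products of two operators that satisfy a quadratic exchange relation. Moving one extra operator through such a product gives an identity whose specializations compute both generating series of the Gelfand-Zetlin algebra. The same identity shows that the $GL_n\times\C^\times$-equivariant cohomology is a submodule.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The stable envelopes of Maulik and Okounkov \cite{MO} turn the equivariant cohomology of $\coprod_k\TGr$ into a module over the Yangian of $\mathfrak{gl}_2$. In this module the Gelfand-Zetlin subalgebra acts by multiplication by cohomology classes, see also \cite{RTV}. In \cite{RV}, Rim\'anyi and Varchenko found a version of this picture for $\es$, the rational limit of Felder's elliptic quantum group \cite{F,FV}. Here the Gelfand-Zetlin algebra consists of difference operators in a variable $\la$. It is generated by an entry $\tL_{22}(w)$ of the L-operator and by the determinant $\Det(w)$. Their main result, \cite[Theorem 10.3]{RV}, says that a stable envelope map built from the weight functions of \cite{FTV} identifies this algebra with
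\[
H^*_{GL_n}(\TGr)\ox\C[y^{\pm1}]\ox\C[\delta^{\pm1}],
\]
where $\delta$ is the shift $\la\mapsto\la+y$.

The proof in \cite{RV} diagonalizes $\tL_{22}(w)$. Candidate eigenvectors are built from a second family of weight functions. One of them is checked by hand, and the others are reached by an $S_n$-action that rests on the dynamical Yang-Baxter equation. An orthogonality theorem for the two families then shows that the matrix of eigenvectors inverts the stable envelope map. The value of the determinant is quoted from \cite{FV}. The elliptic version \cite{FRV} also obtains eigenvectors from special values of weight functions.

In this paper we prove the theorem directly, see Theorem \ref{thm:main}. We write a weight function as $X_{j_n}(z_n)\cdots X_{j_1}(z_1)\,1$, where $X_1,X_2$ are explicit operators on symmetric functions of variables $t_r$. The operator $X_2(w)$ is
\[
\prod_r\frac{w-t_r}{w-t_r-y}\cdot\delta ,
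\]
which is just what $\tL_{22}(w)$ should become in cohomology. Apply it to a weight function and move it to the right end of the product. The R-matrices collected on the way form the L-operator. The result is the action of $\tL_{22}(w)$, plus a term that visibly vanishes at the torus fixed points. A residue of the same identity and one more substitution give the determinant.

The argument does not use eigenvectors, the second family of weight functions, orthogonality, the $S_n$-action, the Yang-Baxter equation, or the defining relations of $\es$. Its only computation with the R-matrix is Lemma \ref{lem:exchange}, which concerns quadratic polynomials. The only facts we quote are the standard presentation of the cohomology of a Grassmannian and the localization theorem.

\medskip
Several ingredients are due to others. The principle that the vacuum matrix element of an R-matrix is a multiplication operator, because stable envelopes are triangular, belongs to Maulik and Okounkov \cite[Chapter 4]{MO}, see also \cite[Section 1.3.2]{AO}. The closest earlier work is \cite[Section 3.7]{FRV}. There, following \cite{FTV}, the elliptic L-operator is realized by comparing the two shuffle products with an auxiliary point. Our Proposition \ref{prop:key} is a rational form of that realization, and Lemma \ref{lem:exchange} is an operator form of the R-matrix property of weight functions from \cite{FTV,RV}. Operators shaped like $X_1,X_2$ are familiar as monodromy entries in the F-basis \cite{MS,ABFPR}. Our contribution is to prove this one identity from scratch and to read off from it the whole theorem, including the determinant.

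\medskip
Section \ref{sec:geo} fixes the geometric notation. Section \ref{sec:weight} introduces the operators $X_1,X_2$, and Section \ref{sec:stab} proves their exchange relation. Section \ref{sec:group} derives the main identity and specializes it. The theorem is proved in Section \ref{sec:GZ}. The last two subsections are not needed for the theorem. They recover the submodule statement of \cite[Section 10.3]{RV}.

\section{Preliminaries from geometry}\label{sec:geo}

\subsection{Equivariant cohomology}
Fix $n$ and let $0\le k\le n$. The group $GL_n\times\C^\times$ acts on $\TGr$, with the second factor scaling the fibers. Let $T$ be its diagonal torus, with equivariant parameters $\zz=(z_1,\dots,z_n)$ and $y$. Let
\[
\Gamma=(\gamma_{1,1},\dots,\gamma_{1,k};\ \gamma_{2,1},\dots,\gamma_{2,n-k})
\]
be the Chern roots of the tautological subbundle and quotient bundle. Then
\[
H^*_{GL_n\times\C^\times}(\TGr)=\C[\Gamma,y]^{S_k\times S_{n-k}},
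\]
and a symmetric polynomial in $\zz$ equals the same polynomial in all the variables $\Gamma$. Inverting $y$, we obtain the algebra
\[
A_k=H^*_{GL_n}(\TGr)\ox\C[y^{\pm1}]=\C[\Gamma]^{S_k\times S_{n-k}}\ox\C[y^{\pm1}].
\]

\subsection{Denominators and localization}
Put
\[
\cL=\C(\zz,y)\bigl[\la,\ (\la+ly)^{-1}\ (l\in\Z)\bigr],\qquad
\cH_k=H^*_T(\TGr)\ox_{\C[\zz,y]}\cL .
\]
The ring $\cL$ is called $\cL_{\la,(\zz,y)}$ in \cite{RV}. We write $\delta$ for the shift $\la\mapsto\la+y$ on any space of functions of $\la$.

The $T$-fixed points $x_J$ are labeled by the $k$-element subsets $J$ of $[n]=\{1,\dots,n\}$. Write $\bar J=[n]-J$ and $\zz_J=(z_a)_{a\in J}$. The restriction $f_J$ of a class $f$ to $x_J$ is obtained by substituting $\zz_J$ for the $\gamma_{1,r}$ and $\zz_{\bar J}$ for the $\gamma_{2,r}$. This substitution is injective on $A_k$. By the localization theorem \cite{AB}, the map
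\begin{equation}\label{eq:loc}
\cH_k\to\bigoplus_{|J|=k}\cL,\qquad f\mapsto(f_J),
\end{equation}
is an isomorphism of $\cL$-algebras. The algebra $A_k\ox\C[\delta^{\pm1}]$ acts on $\cH_k$ by multiplication and shifts.

\section{Weight functions}\label{sec:weight}

\subsection{Definition}
Let $v_1,v_2$ be the standard basis of $\C^2$, with weights $h(v_1)=1$ and $h(v_2)=-1$. A subset $I\subset[n]$ determines a word $j_1\dots j_n$, with $j_a=1$ for $a\in I$ and $j_a=2$ otherwise. Put $v_I=v_{j_1}\ox\dots\ox v_{j_n}$. Let $V_k$ be the free $\cL$-module spanned by the $v_I$ with $|I|=k$, and let $V=\bigoplus_kV_k$. The weight of $V_k$ is $h=2k-n$. Set
\[
\mu_k=\la-(2k-n)y,\qquad \la_a=\la-y\sum_{b>a}h(v_{j_b}),
\]
where $\la_a$ depends on $I$. We will use the functions
\begin{gather*}
\ph(s,t)=\frac{s-t+y}{s-t},\qquad
p_u(t)=\frac{t-u}{t-u+y}=\frac1{\ph(t,u)}=\ph(u-y,t),\\
q_u(\la,t)=\frac{y\,(\la+t-u)}{\la(\la-y)(t-u+y)},\qquad
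\pi(t)=\prod_{a=1}^np_{z_a}(t).
\end{gather*}
Note that
\begin{equation}\label{eq:values}
p_u(u)=0,\qquad q_u(\la,u)=\frac1{\la-y},\qquad
\operatorname*{Res}_{t=u-y}p_u=-y,\qquad
\operatorname*{Res}_{t=u-y}q_u=\frac y\la .
\end{equation}

For $I=\{i_1<\dots<i_k\}$ and $\bt=(t_1,\dots,t_k)$, the weight function of \cite{RV} is
\[
W_I=y^k\Sym\Bigl(\prod_{r=1}^k\Bigl[(\la_{i_r}+t_r-z_{i_r})\prod_{a<i_r}(t_r-z_a+y)\prod_{a>i_r}(t_r-z_a)\Bigr]\prod_{r<l}\ph(t_r,t_l)\Bigr),
\]
where $\Sym$ is the sum over all permutations of $\bt$. It is a polynomial, since a symmetric function cannot have a simple pole along $t_r=t_l$. Dividing $W_I$ by $\prod_{i\in I}\la_i(\la_i-y)\prod_{r,a}(t_r-z_a+y)$ gives
\begin{equation}\label{eq:omega}
\om_I(\bt)=\Sym\Bigl(\prod_{r=1}^k\Bigl[q_{z_{i_r}}(\la_{i_r},t_r)\prod_{a>i_r}p_{z_a}(t_r)\Bigr]\prod_{r<l}\ph(t_r,t_l)\Bigr).
\end{equation}
In the displayed term we say that $t_r$ \emph{sits in row} $i_r$. The terms of $\om_I$ correspond to all the ways of seating the variables in the rows $I$. For $\zeta=\sum\zeta_Iv_I\in V_k$ put $\om(\zeta)=\sum\zeta_I\om_I$.

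\subsection{Creation operators}
Let $\cF_m$ be the space of rational functions of $t_1,\dots,t_m$, $\la$ and the remaining parameters that are symmetric in $t_1,\dots,t_m$. Define $X_1(u):\cF_m\to\cF_{m+1}$ and $X_2(u):\cF_m\to\cF_m$ by
\begin{align*}
(X_1(u)f)(\bt)&=\sum_r q_u(\la,t_r)\prod_{l\ne r}p_u(t_l)\ph(t_l,t_r)\cdot(\delta^{-1}f)(\bt-t_r),\\
(X_2(u)f)(\bt)&=\prod_rp_u(t_r)\cdot(\delta f)(\bt).
\end{align*}
Here $\bt-t_r$ is the list $\bt$ with $t_r$ omitted. Put
\[
\Omega(v_I)=X_{j_n}(z_n)\cdots X_{j_1}(z_1),\qquad
\Omega\Bigl(\sum\zeta_Iv_I\Bigr)=\sum\zeta_I\,\Omega(v_I).
\]

\begin{lemma}\label{lem:product}
For $\zeta\in V_k$ and $f(\la,\bt)\in\cF_m$ we have
\begin{equation}\label{eq:product}
\Omega(\zeta)f=\sum_{S\subset[k+m],\ |S|=k}\om(\zeta)(\bt_S)\,f(\mu_k,\bt_{\bar S})\prod_{l\in\bar S}\Bigl(\pi(t_l)\prod_{r\in S}\ph(t_l,t_r)\Bigr),
\end{equation}
where $\bar S=[k+m]-S$. In particular, $\Omega(\zeta)1=\om(\zeta)$ for $1\in\cF_0$.
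\end{lemma}

\begin{proof}
Take $\zeta=v_I$ and expand the product. In each term, every factor $X_1$ creates one variable. Let $\bt_S$ be the created variables, and regard the variables of $f$ as older than all of them. A variable receives a factor $q$ from the operator that creates it and a factor $p$ from every operator applied later. Every pair of variables, not both belonging to $f$, receives a factor $\ph$ whose first argument is the older one. The shifts turn $\la$ into $\la_a$ in the factor $q_{z_a}$, and into $\mu_k$ in $f$. For fixed $S$, summing over the order of creation gives \eqref{eq:omega} times the remaining factors of \eqref{eq:product}.
\end{proof}

\section{Stable envelope map and R-matrix}\label{sec:stab}

\subsection{Stable envelope map}
The class $\kappa_I\in\cH_k$ of \cite{RV} is defined by requiring that its restriction to $x_J$ be the value at $\bt=\zz_J$ of
\[
\frac{W_I}{\prod_{i\in I}\la_i(\la_i-y)\,\prod_{r,l=1}^k(t_r-t_l+y)}.
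\]
The stable envelope map $\Stab=\Stab_{\rm id}:V_k\to\cH_k$ is the $\cL$-linear map $v_I\mapsto\kappa_I$. Comparing the two normalizations of $W_I$, we get
\begin{equation}\label{eq:stab}
\Stab(\zeta)_J=Q_J\,\om(\zeta)(\zz_J),\qquad Q_J=\prod_{a\in J,\ b\in\bar J}(z_a-z_b+y).
\end{equation}
The factor $Q_J$ does not depend on $\la$.

\begin{lemma}\label{lem:iso}
The map $\Stab:V_k\to\cH_k$ is an isomorphism.
\end{lemma}

\begin{proof}
A term of $\om_I(\zz_J)$ vanishes if some $z_a$ sits in a row $i<a$, because it contains $p_{z_a}(z_a)$. Hence $\om_I(\zz_J)=0$ unless $J=I$ or $\sum_{a\in J}a<\sum_{i\in I}i$. For $J=I$ only the term with each $z_a$ in row $a$ survives. It equals $\prod_{i\in I}(\la_i-y)^{-1}$ times a nonzero element of $\C(\zz,y)$. So, under \eqref{eq:loc}, the matrix of $\Stab$ is triangular with units of $\cL$ on the diagonal.
\end{proof}

\subsection{Exchange relation}
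In the basis $v_1\ox v_1$, $v_1\ox v_2$, $v_2\ox v_1$, $v_2\ox v_2$, the rational dynamical R-matrix is
\[
R(\la,x)=\begin{pmatrix}1&0&0&0\\0&\alpha(\la)&\beta(\la)&0\\0&\beta(-\la)&\alpha(-\la)&0\\0&0&0&1\end{pmatrix},\quad
\alpha(\la)=\frac{(\la+y)x}{\la(x-y)},\quad
\beta(\la)=-\frac{(\la+x)y}{\la(x-y)}.
\]
Write $R(v_i\ox v_j)=\sum R^{i'j'}_{ij}v_{i'}\ox v_{j'}$.

\begin{lemma}\label{lem:exchange}
For $i,j\in\{1,2\}$ we have
\[
X_i(w)X_j(z)=\sum_{i',j'}R^{i'j'}_{ij}(\la,w-z)\,X_{j'}(z)X_{i'}(w).
\]
\end{lemma}

\begin{proof}
All products that occur have the same number of factors $X_1$. Formula \eqref{eq:product}, with $n=2$ and $\pi=p_zp_w$, recovers each of them from its value on $1$ by one and the same linear rule. So it suffices to apply both sides to $1$. For $i=j=2$ both sides give $1$.

Let $i\ne j$ and $x=w-z$. Put
\[
A=(t-z)(\la+y+t-w),\qquad B=(\la+t-z)(t-w+y),
\]
and let $A',B'$ be obtained from $A,B$ by interchanging $z$ and $w$. With the notation $N=(t-z+y)(t-w+y)$ we have
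\[
X_2(z)X_1(w)1=\frac{yA}{\la(\la+y)N},\qquad X_1(z)X_2(w)1=\frac{yB}{\la(\la-y)N}.
\]
Since $(\la-y)\alpha(\la)=(\la+y)\alpha(-\la)$, the two relations to be proved are
\[
A'=\beta(\la)A+\alpha(\la)B,\qquad B'=\alpha(-\la)A+\beta(-\la)B .
\]
Both sides of each are monic quadratics in $t$, because $\alpha+\beta=1$. They agree at two points, as the following values show:
\[
\begin{array}{c|cccc}
 &A&B&A'&B'\\ \hline
t=z&0&-\la(x-y)&-(\la+y)x&(\la-x)y\\
t=w-y&\la(x-y)&0&-(\la+x)y&(\la-y)x
\end{array}
\]

Let $i=j=1$. We must show that $X_1(w)X_1(z)1$ is symmetric in $z,w$. Up to a factor symmetric in $z,w$, it equals $\Sym\bigl(\ph(t_1,t_2)P_1(z)P_2(w)\bigr)$, where
\[
P_1(u)=(u-t_1-\la+y)(u-t_2-y),\qquad P_2(u)=(u-t_1)(u-t_2-\la).
\]
The difference $P_1-P_2=(\la-y)(t_2-t_1+y)$ does not depend on $u$. Therefore
\[
P_1(z)P_2(w)-P_1(w)P_2(z)=(\la-y)(t_2-t_1+y)(w-z)(w+z-t_1-t_2-\la).
\]
Multiplied by $\ph(t_1,t_2)$, this is antisymmetric in $t_1,t_2$, so $\Sym$ kills it.
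\end{proof}

\section{Rational dynamical quantum group $\es$}\label{sec:group}

\subsection{Operator algebra and Gelfand-Zetlin algebra}
The module $V$ is the tensor product of evaluation modules $V(z_1)\ox\dots\ox V(z_n)$ of \cite{RV}. Number the factors of $\C^2\ox(\C^2)^{\ox n}$ by $0,\dots,n$, and let $h^{(b)}$ be the weight in the $b$-th factor. The L-operator is
\begin{equation}\label{eq:L}
L(w)=R^{(0,1)}\Bigl(\la-y\sum_{b>1}h^{(b)},w-z_1\Bigr)R^{(0,2)}\Bigl(\la-y\sum_{b>2}h^{(b)},w-z_2\Bigr)\cdots R^{(0,n)}(\la,w-z_n).
\end{equation}
Define its entries by $L(w)(v_j\ox\zeta)=\sum_iv_i\ox L_{ij}(w)\zeta$, and put
\begin{gather}
\tL_{i1}(w)=L_{i1}(w)\,\delta^{-1},\qquad \tL_{i2}(w)=L_{i2}(w)\,\delta,\notag\\
\Det(w)=\frac{\la}{\la-yh}\bigl(\tL_{22}(w+y)\tL_{11}(w)-\tL_{12}(w+y)\tL_{21}(w)\bigr).\label{eq:det}
\end{gather}
Here $\delta$ shifts the coordinates of a vector in the basis $v_I$. The entry $\tL_{ij}(w)$ maps $V_k$ to $V_{k+i-j}$, where $V_{-1}=V_{n+1}=0$. These operators are rational in $w$ and regular at $w=\infty$. We extend all maps linearly to coefficients that depend on $w$, and write
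\[
\tL_{ij}(w)=\sum_{s\ge0}\tL_{ij,s}w^{-s},\qquad \Det(w)=\sum_{s\ge0}\Det_s\,w^{-s}.
\]

The quantum group $\es$ acts on $V$ through its \emph{operator algebra}. This algebra is generated by the $\tL_{ij,s}$ and by the rational functions of $\la,yh,y$ whose denominators are products of factors $\la+myh+ly$ with $m,l\in\Z$. The \emph{Gelfand-Zetlin algebra} $\cB_k$ is the algebra of operators on $V_k$ generated by the $\tL_{22,s}$, the $\Det_s$, $\tL_{22,0}^{-1}$ and $y^{\pm1}$. The invertibility of $\tL_{22,0}$ and the commutativity of $\cB_k$ will come out of the proof.

\subsection{The main identity}

\begin{proposition}\label{prop:key}
Let $\zeta\in V_k$, $j\in\{1,2\}$ and $\mu=\mu_{k+1-j}$. Then
\begin{multline}\label{eq:key}
\bigl(X_j(w)\,\om(\zeta)\bigr)(\bt)=\om\bigl(\tL_{2j}(w)\zeta\bigr)(\bt)\\
+\sum_r\pi(t_r)\,q_w(\mu,t_r)\prod_{l\ne r}\ph(t_r,t_l)\cdot\om\bigl(\tL_{1j}(w)\zeta\bigr)(\bt-t_r).
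\end{multline}
\end{proposition}

\begin{proof}
In the product $X_j(w)\Omega(v_I)$, use Lemma \ref{lem:exchange} to move the operator with argument $w$ past those with arguments $z_n,\dots,z_1$, in this order. Passing $z_a$ produces an entry of $R^{(0,a)}(\la,w-z_a)$. We bring this scalar to the far left, through the operators with arguments $z_{a+1},\dots,z_n$. This replaces $\la$ by $\la-y\sum_{b>a}h^{(b)}$, so the scalars multiply to the entries of \eqref{eq:L}. Moreover, $X_j(w)$ shifts the coordinates of $\zeta$ exactly as $\tL_{ij}(w)$ does. Hence
\[
X_j(w)\,\Omega(\zeta)=\Omega\bigl(\tL_{2j}(w)\zeta\bigr)X_2(w)+\Omega\bigl(\tL_{1j}(w)\zeta\bigr)X_1(w).
\]
Apply both sides to $1$. Since $X_2(w)1=1$ and $X_1(w)1=q_w(\la,t_1)$, Lemma \ref{lem:product} gives \eqref{eq:key}.
\end{proof}

\subsection{Three specializations}
The denominators in \eqref{eq:key} that involve $\bt$ are $t_r-t_l$, $t_r-z_a+y$ and $t_r-w+y$. None of them vanishes when the $t_r$ are distinct members of $\{w,z_1,\dots,z_n\}$, so such substitutions can be made term by term.

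\begin{proposition}\label{prop:three}
Let $\zeta\in V_k$ and $\eta\in V_{k+1}$. Then
\begin{align}
\om\bigl(\tL_{2j}(w)\zeta\bigr)(\zz_J)&=\bigl(X_j(w)\,\om(\zeta)\bigr)(\zz_J), && |J|=k+2-j,\label{eq:a}\\
\om\bigl(\tL_{12}(w)\eta\bigr)(\bt)&=-\frac{\mu_k}{\pi(w-y)}\,\delta\,\om(\eta)(w-y,\bt),\label{eq:b}\\
\om\bigl(\Det(w)\zeta\bigr)(\zz_J)&=\frac1{\pi(w)}\,\om(\zeta)(\zz_J), && |J|=k.\label{eq:c}
\end{align}
\end{proposition}

\begin{proof}
Put $\bt=\zz_J$ in \eqref{eq:key}. The sum over $r$ vanishes because $\pi(z_a)=0$. This proves \eqref{eq:a}.

Next write \eqref{eq:key} for $\eta$ and $j=2$ in the variables $(t_0,\bt)$, and take the residue at $t_0=w-y$. On the right only the term $r=0$ has a pole there. By \eqref{eq:values},
\[
-y\prod_{l=1}^kp_w(t_l)\cdot\delta\,\om(\eta)(w-y,\bt)=\frac{y\,\pi(w-y)}{\mu_k}\prod_{l=1}^k\ph(w-y,t_l)\cdot\om\bigl(\tL_{12}(w)\eta\bigr)(\bt).
\]
The two products are equal, which proves \eqref{eq:b}.

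Finally write \eqref{eq:key} for $\zeta$ and $j=1$, and put $(t_0,\bt)=(w,\zz_J)$. In both sums only the term $r=0$ survives: on the left because $p_w(w)=0$, and on the right because $\pi(z_a)=0$. Using $p_w(t)\ph(t,w)=1$ and $\ph(w,t)=p_{w+y}(t)$, we get
\[
\frac{\delta^{-1}\om(\zeta)(\zz_J)}{\la-y}
=\om\bigl(\tL_{21}(w)\zeta\bigr)(w,\zz_J)
+\frac{\pi(w)}{\mu_k-y}\prod_{a\in J}p_{w+y}(z_a)\cdot\om\bigl(\tL_{11}(w)\zeta\bigr)(\zz_J).
\]
Apply $\delta$ and then multiply by $\mu_k/\pi(w)$. The two terms on the right are now given by \eqref{eq:b} and \eqref{eq:a}, with $w+y$ in place of $w$. Thus
\[
\frac{\mu_k}{\la\,\pi(w)}\,\om(\zeta)(\zz_J)
=-\om\bigl(\tL_{12}(w+y)\tL_{21}(w)\zeta\bigr)(\zz_J)+\om\bigl(\tL_{22}(w+y)\tL_{11}(w)\zeta\bigr)(\zz_J).
\]
Since $\la-yh=\mu_k$ on $V_k$, this is \eqref{eq:c}.
\end{proof}

\section{Action of the quantum group on cohomology}

\subsection{Gelfand-Zetlin algebra}\label{sec:GZ}
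Define $a_s,b_s\in A_k$ by
\begin{equation}\label{eq:ab}
\prod_{r=1}^k\frac{w-\gamma_{1,r}}{w-\gamma_{1,r}-y}=\sum_{s\ge0}a_sw^{-s},\qquad
\prod_{i=1}^n\frac{w-z_i+y}{w-z_i}=\sum_{s\ge0}b_sw^{-s}.
\end{equation}

\begin{theorem}[{\cite[Theorem 10.3]{RV}}]\label{thm:main}
The assignment
\[
\tL_{22,s}\mapsto a_s\,\delta,\qquad \Det_s\mapsto b_s\qquad(s\ge0)
\]
defines an isomorphism of $\C[y^{\pm1}]$-algebras
\[
\cB_k\ \to\ A_k\ox\C[\delta^{\pm1}]=H^*_{GL_n}(\TGr)\ox\C[y^{\pm1}]\ox\C[\delta^{\pm1}].
\]
Together with $\Stab:V_k\to\cH_k$, it identifies the $\cB_k$-module $V_k$ with the $A_k\ox\C[\delta^{\pm1}]$-module $\cH_k=H^*_T(\TGr)\ox\cL$.
\end{theorem}

\begin{proof}
The restrictions of the two series \eqref{eq:ab} to $x_J$ are $\prod_{a\in J}p_w(z_a)$ and $1/\pi(w)$. So \eqref{eq:a} with $j=2$ and \eqref{eq:c}, multiplied by $Q_J$, say that
\[
\Stab\circ\,\tL_{22,s}=a_s\delta\circ\Stab,\qquad \Stab\circ\,\Det_s=b_s\Stab .
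\]
The map $\Stab$ is invertible by Lemma \ref{lem:iso}, and $a_0=1$. Hence $\tL_{22,0}$ is invertible, and conjugation by $\Stab$ identifies $\cB_k$ with the algebra of operators on $\cH_k$ generated by $\delta^{\pm1}$, $y^{\pm1}$ and all $a_s,b_s$. It remains to check that the $a_s,b_s$ generate $A_k$ over $\C[y^{\pm1}]$, and that $A_k\ox\C[\delta^{\pm1}]$ acts faithfully.

The coefficient of $w^{-s-1}$ in the logarithm of the first series in \eqref{eq:ab} is
\[
\frac1{s+1}\sum_r\bigl((\gamma_{1,r}+y)^{s+1}-\gamma_{1,r}^{s+1}\bigr).
\]
This is $y\sum_r\gamma_{1,r}^s$ plus a $\C[y]$-linear combination of lower power sums. By induction, the $a_s$ generate all power sums of the $\gamma_{1,r}$. In the same way the $b_s$ generate all power sums of $\zz$. The differences are the power sums of the $\gamma_{2,r}$, so we obtain all of $A_k$.

An element $\sum_mc_m\delta^m$ with $c_m\in A_k$ sends $\la^{-1}\in\cH_k$ to $\sum_mc_m/(\la+my)$. If this is zero, restrict it to a fixed point. Uniqueness of partial fractions in $\la$ shows that every $c_m$ restricts to zero, and hence is zero.
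\end{proof}

\subsection{Off-diagonal entries}
We transfer the action of the operator algebra to $\bigoplus_k\cH_k$ by means of $\Stab$. The following formulas are equivalent to those of \cite[Proposition 10.4]{RV}.

\begin{proposition}\label{prop:off}
Let $|J|=k$. For $f\in\cH_{k-1}$ and $f\in\cH_{k+1}$, respectively,
\begin{align*}
\bigl(\tL_{21}(w)f\bigr)_J&=\sum_{a\in J}q_w(\la,z_a)\prod_{b\in J-a}\frac{p_w(z_b)}{z_b-z_a}\ \prod_{b\in\bar J}(z_a-z_b+y)\cdot\delta^{-1}f_{J-a},\\
\bigl(\tL_{12}(w)f\bigr)_J&=-y\prod_{b\in J}p_w(z_b)\sum_{a\in\bar J}\frac{\mu_k+w-y-z_a}{w-y-z_a}\,
\frac{\prod_{b\in J}(z_b-z_a+y)}{\prod_{b\in\bar J-a}(z_a-z_b)}\cdot\delta f_{J\cup a}.
\end{align*}
\end{proposition}

\begin{proof}
The first formula is \eqref{eq:a} with $j=1$, rewritten by means of \eqref{eq:stab}. For the second, let $f=\Stab(\eta)$ and
\[
g(u)=\om(\eta)(u,\zz_J)\prod_{a\in\bar J}\ph(u,z_a).
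\]
By \eqref{eq:b},
\begin{equation}\label{eq:g}
\bigl(\tL_{12}(w)f\bigr)_J=-\mu_k\,Q_J\prod_{b\in J}p_w(z_b)\cdot\delta g(w-y).
\end{equation}
We find $g$ from its poles and its expansion at infinity.

Since the $W_I$ are polynomials, $\om(\eta)(u,\zz_J)$ has at most simple poles, at the points $u=z_a-y$. For $a\in\bar J$ the pole is canceled in $g$. For $a\in J$, consider a term of \eqref{eq:omega}. It is zero if $z_a$ sits in a row less than $a$, and it has no pole at $z_a-y$ if $u$ sits in a row greater than $a$. In the remaining case $u$ sits in an earlier row than $z_a$, and the factor $\ph(u,z_a)$ cancels the pole. So $g$ has at most simple poles, at $u=z_a$ for $a\in\bar J$. The residues $\rho_a$ are given by
\[
Q_J\,\rho_a=y\,Q_J\,\om(\eta)(\zz_{J\cup a})\prod_{b\in\bar J-a}\ph(z_a,z_b)
=y\,\frac{\prod_{b\in J}(z_b-z_a+y)}{\prod_{b\in\bar J-a}(z_a-z_b)}\,f_{J\cup a}.
\]

Now take a term of $g$ in which $u$ sits in row $i$, with $m$ variables in later rows. Then $\la_i=\la-(2m-n+i)y$. As $u\to\infty$, the term is a constant times $1+c/u+O(u^{-2})$, where
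\[
c=(\la_i-y)-(n-i)y+(2m-k)y+(n-k)y=\mu_k-y .
\]
The four summands come from the factor $q$, the factors $p$, the factors $\ph$ of \eqref{eq:omega}, and the product over $\bar J$. Since $c$ is the same for all terms, $\sum_a\rho_a=(\mu_k-y)g(\infty)$. Therefore
\[
g(u)=\sum_{a\in\bar J}\Bigl(\frac1{u-z_a}+\frac1{\mu_k-y}\Bigr)\rho_a .
\]
Substituting this into \eqref{eq:g} gives the second formula.
\end{proof}

\subsection{Submodules}
Let $\cL_0=\C[\la,y^{\pm1},(\la+ly)^{-1}\ (l\in\Z)]$ and
\[
M_k=H^*_{GL_n\times\C^\times}(\TGr)\ox_{\C[y]}\cL_0=\cL_0[\Gamma]^{S_k\times S_{n-k}}\subset\cH_k .
\]
Put $\mathcal V_k=\Stab^{-1}(M_k)$. In \cite{RV} the same space is written down using an explicit formula for $\Stab^{-1}$, which we neither need nor reprove.

\begin{corollary}[cf.\ {\cite[Corollary 10.9]{RV}}]
The spaces $\bigoplus_k\mathcal V_k$ and $\bigoplus_kM_k$ are invariant under the operator algebra of $\es$, and $\Stab$ is an isomorphism between these two modules. It identifies the $\cB_k$-module $\mathcal V_k$ with the $A_k\ox\C[\delta^{\pm1}]$-module $M_k$.
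\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to prove that $M=\bigoplus_kM_k$ is invariant. The generators that are functions of $\la,yh,y$ act on $M_k$ as elements of $\cL_0$. The coefficients of $\tL_{22}(w)^{\pm1}$ and $\Det(w)$ preserve $M$ by the theorem.

Let $f$ lie in a summand of $M$. In either formula of Proposition \ref{prop:off}, replace $\zz_J$ by the $\gamma_{1,r}$ and $\zz_{\bar J}$ by the $\gamma_{2,r}$, and expand at $w=\infty$. Each coefficient is an $S_k\times S_{n-k}$-invariant rational function of $\Gamma$ that does not depend on $J$. It becomes a polynomial over $\cL_0$ after multiplication by the Vandermonde determinant of one of the two groups of variables. That polynomial is antisymmetric in this group, hence divisible by the Vandermonde determinant. So the coefficient lies in $M_k$.

Thus the $\tL_{12,s}$ and $\tL_{21,s}$ preserve $M$. Solving \eqref{eq:det} for $\tL_{11}(w)$ shows that the $\tL_{11,s}$ preserve $M$ as well.
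\end{proof}

\end{document}
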